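# Two centres suffice: quantization error functions and Wasserstein convergence in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be any separable Banach space and let $1\le p<\infty$. We prove that the $L^p$-quantization error function at level two determines a probability measure on $E$, and that pointwise convergence of these functions is equivalent to $W_p$-convergence. Level two is optimal for every $p$. The general theorem of Liu and Pagès required a finite-dimensional space and a level depending on the norm, namely $d+2$ in Euclidean $\mathbb R^d$. We also determine the exact minimal level, and decide when the associated metric is complete, for all finite-dimensional spaces and all separable Hilbert spaces.

## 1. Introduction

Throughout, $E\neq\{0\}$ is a real separable Banach space and $1\le p<\infty$. Let $\mathcal P_p(E)$ be the set of Borel probability measures with finite $p$-th moment, and let $W_p$ be the Wasserstein distance. The quantization error function of $\mu\in\mathcal P_p(E)$ at level $N$ is
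$$e_{N,p}(\mu;a_1,\dots,a_N)=\Big(\int_E\min_{i\le N}\|x-a_i\|^p\,d\mu(x)\Big)^{1/p}.$$
Minkowski's inequality gives
$$\mathcal Q_{N,p}(\mu,\nu):=\sup_{E^N}|e_{N,p}(\mu;\cdot)-e_{N,p}(\nu;\cdot)|\le W_p(\mu,\nu).\tag{1}$$

Liu and Pagès [LP] asked for the least level $N=N(E,p)$ at which both of the following hold.

- **(S)** If $e_{N,p}(\mu;\cdot)-e_{N,p}(\nu;\cdot)$ or $e_{N,p}^p(\mu;\cdot)-e_{N,p}^p(\nu;\cdot)$ is constant, then $\mu=\nu$.
- **(D)** If $e_{N,p}(\mu_n;\cdot)\to e_{N,p}(\mu;\cdot)$ pointwise, then $W_p(\mu_n,\mu)\to0$.

Both versions of (S) occur in [LP], so we require both. Since centres may be repeated, (S) and (D) pass from any level to all higher levels.

### Previous results

The best bounds known to me are those of [LP].

- For a norm on $\mathbb R^d$, $N(E,p)\le c(E)+1$. Here $c(E)\geq 2$ is the least number of closed unit balls, centred on the unit sphere, that cover that sphere.
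- For the Euclidean norm on $\mathbb R^d$, $N(E,p)\le d+2$.
- For a separable Hilbert space $H$, $N(H,2)=2$.
- On the line, $N(\mathbb R,1)=1$, and $N(\mathbb R,p)=2$ for even integers $p$.

In infinite dimension these results cover only Hilbert space with $p=2$. Liu and Pagès also proved that $\mathcal Q_{1,1}$ is complete on $\mathcal P_1(\mathbb R)$, and that $\mathcal Q_{N,2}$ is incomplete on $\mathcal P_2(\mathbb R)$ for $N\ge2$. They left open the extension of the last result to higher dimensions and to Hilbert spaces.

Two older lines of work are related. Uniqueness at level one is the inverse problem for the potentials $\int\|x-a\|^p d\mu(x)$, studied by Gorin, Koldobsky and Linde [GK, K, L]. Its answer depends on $E$ and $p$. Preiss and Tišer [PT] proved that a finite measure on a separable Banach space is determined by its values on balls. Their theorem does not apply directly here, because the masses of balls are not among our data, and it does not address convergence.

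### New results

**Theorem 1.** *Let $E$ be any separable Banach space, let $1\le p<\infty$, and let $\mu,\nu,\mu_n\in\mathcal P_p(E)$.*

*(a) If $e_{2,p}(\mu;a,b)-e_{2,p}(\nu;a,b)$ has a limit as $\min(\|a\|,\|b\|)\to\infty$, then $\mu=\nu$.*

*(b) $W_p(\mu_n,\mu)\to0$ if and only if $e_{2,p}(\mu_n;\cdot)\to e_{2,p}(\mu;\cdot)$ pointwise.*

*Consequently*
$$N(E,p)\le2,$$
*and for every $N\ge2$, $\mathcal Q_{N,p}$ is a metric on $\mathcal P_p(E)$ that induces the $W_p$-topology.*

**Theorem 2 (exact level).**

*(a) $N(\ell_p^d,p)=2$ for all $p$ and all $2\le d\le\infty$. Thus Theorem 1 is sharp for every $p$.*

*(b) If $\dim E<\infty$, then $N(E,p)=1$ when the distributional Fourier transform of $\|\cdot\|^p$ has full support, and $N(E,p)=2$ otherwise.*

*(c) If $E$ is a Hilbert space, then $N(E,p)=2$ when $p$ is an even integer, and $N(E,p)=1$ otherwise.*

**Theorem 3 (completeness).** *Let $N\ge2$.*

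*(a) If $p>1$, then $(\mathcal P_p(E),\mathcal Q_{N,p})$ is incomplete for every $E$.*

*(b) $(\mathcal P_1(E),\mathcal Q_{N,1})$ is complete if $\dim E<\infty$, and incomplete if $E$ is an infinite-dimensional Hilbert space.*

Theorem 1 is the main result, and Theorem 3 settles the question left open in [LP]. The level-one uniqueness statements within Theorem 2 belong to the classical theory of potentials and are not claimed as new. We prove them in the form needed for (S) and (D).

### Method and tools

We send both centres to infinity. This reveals the laws of differences of support functions of faces of the dual ball. For finite-dimensional faces, a Fourier argument then recovers the laws of linear functionals, and there are enough such faces to determine the measure.

For (D), the difficulty is that moment bounds give no tightness in infinite dimension. We take limits in a larger space of distance functions and prove that every limit is the distance function of a random point of $E$.

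The idea of blowing up balls repeatedly until the problem becomes finite-dimensional comes from [PT], and Lemma 4 is a dual form of it. The link between Busemann functions and faces of the dual ball appears in [W]. The larger space is the space of types of Krivine and Maurey [KM].

We use the Prokhorov, portmanteau and Cramér–Wold theorems, and the following two facts.

- Mazur's theorem: a continuous convex function on a separable Banach space is Gâteaux differentiable on a dense set [P, Theorem 1.20].
- $W_p$-convergence is equivalent to weak convergence together with convergence of the $p$-th moments [V, Theorem 6.9].

We write $\overset d=$ for equality in law, $\wedge$ for minimum, and $\operatorname{ri}$ for relative interior.

## 2. Finite-dimensional faces of the dual ball

Let $B$ be the closed unit ball of $E^*$ with its weak\* topology, which is compact and metrizable. For a nonempty compact convex set $K\subset B$ and $x\in E$, put
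$$h_K(x)=\max_{\phi\in K}\phi(x),\qquad K^x=\{\phi\in K:\phi(x)=h_K(x)\}.$$
Let $\mathcal F$ be the smallest family that contains $B^u$ for every unit vector $u$ and is closed under all the operations $K\mapsto K^x$. Each member arises from some $B^u$ in finitely many steps, and $K\in\mathcal F$ implies $-K\in\mathcal F$. Put
$$S=\bigcup\{K\in\mathcal F:\dim K<\infty\}.$$

**Lemma 4.** *The weak\* closure of $S$ contains the unit sphere of $E^*$. If $\dim E=\infty$, this closure is $B$.*

*Proof.* Let $V\subset E$ be a finite-dimensional subspace and let $\psi\in V^*$ have norm one. We first show that $\psi$ has an extension in $S$.

Let $\pi:E^*\to V^*$ be the restriction map. Choose a unit vector $u\in V$ with $\psi(u)=1$. By Hahn–Banach, $\psi\in\pi(B^u)$. Call $K\in\mathcal F$ *minimal* if $\psi\in\pi K$ and $\dim\pi K$ is least possible subject to this condition.

Every minimal $K$ satisfies $\psi\in\operatorname{ri}\pi K$. Otherwise some $v\in V$, viewed as a function on $\pi K$, is nonconstant and is maximal at $\psi$. Then $\pi(K^v)$ contains $\psi$ and has smaller dimension.

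Fix a minimal $K$ and put $A=K\cap\pi^{-1}(\psi)$. By Mazur's theorem, $h_A$ is Gâteaux differentiable at some point $x$. Every element of $A^x$ is a subgradient of $h_A$ at $x$, so $A^x$ is a singleton $\{\phi\}$.

The function
$$c(\eta)=\max\{\chi(x):\chi\in K,\ \pi\chi=\eta\}$$
is finite and concave on $\pi K$. It therefore has a supergradient $v\in V$ at the relative interior point $\psi$. This gives
$$\chi(x)\le c(\pi\chi)\le\phi(x)+\chi(v)-\phi(v)\qquad(\chi\in K).$$
Hence $K'=K^{x-v}$ contains $\phi$, and $K'\cap\pi^{-1}(\psi)=A^x=\{\phi\}$. In particular $K'$ is also minimal, so $\psi\in\operatorname{ri}\pi K'$.

Suppose that $\chi_1,\chi_2\in K'$ have the same restriction $\eta$. Since $\psi\in\operatorname{ri}\pi K'$, there are $\chi\in K'$ and $0<\lambda<1$ with $\psi=\lambda\eta+(1-\lambda)\pi\chi$. Both points $\lambda\chi_i+(1-\lambda)\chi$ must equal $\phi$, so $\chi_1=\chi_2$. Thus $\pi$ is injective on the convex set $K'$, hence on its affine hull. It follows that $\dim K'\le\dim V$, and $\phi\in S$ extends $\psi$.

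Now let $\|\phi_0\|=1$, and let $V_k$ be increasing finite-dimensional subspaces with dense union. Then $\|\phi_0|_{V_k}\|\to1$. Extensions in $S$ of $\phi_0|_{V_k}/\|\phi_0|_{V_k}\|$ converge weak\* to $\phi_0$. Finally, in infinite dimension the unit sphere of $E^*$ is weak\* dense in $B$. ∎

## 3. From support functions to linear functionals

**Lemma 5.** *Let $K\subset B$ be nonempty, compact, convex and finite-dimensional. Let $\sigma$ be a finite complex Borel measure on $E$, and let $t\in\mathbb R\setminus\{0\}$. If*
$$\int e^{it h_K(x+a)}\,d\sigma(x)=0\quad\text{for all }a\in E,$$
*then $\int e^{it\phi}\,d\sigma=0$ for all $\phi\in K$.*

*Proof.* The case $\dim K=0$ is trivial, so let $m=\dim K\ge1$. By dominated convergence we may assume $\phi\in\operatorname{ri}K$.

A basis of $\operatorname{span}(K-\phi)$ defines a linear surjection $T:E\to\mathbb R^m$. We have $h_K=\phi+h\circ T$, where $h$ is the support function of a convex body with $0$ in its interior. So $h(y)\ge c|y|$ for some $c>0$. The measure $\rho=T_*(e^{it\phi}\sigma)$ satisfies
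$$\int e^{it h(y+b)}\,d\rho(y)=0\qquad(b\in\mathbb R^m),\tag{2}$$
and we must show that $\rho(\mathbb R^m)=0$.

For $\varepsilon>0$, polar coordinates give
$$\int_{\mathbb R^m}e^{-(\varepsilon-it)h(y)-i\eta\cdot y}\,dy=(m-1)!\int_{\mathbb S^{m-1}}\big((\varepsilon-it)h(\theta)+i\eta\cdot\theta\big)^{-m}d\theta .$$
The quantity raised to the power $-m$ has modulus at least $c|t|-|\eta|$. Let $\varepsilon\downarrow0$. On the ball $|\eta|<c|t|$, the distributional Fourier transform of $e^{ith}$ is therefore a smooth function $G$, with
$$G(0)=(m-1)!\,(-it)^{-m}\int_{\mathbb S^{m-1}}h(\theta)^{-m}d\theta\ne0 .$$

Choose a Schwartz function $w$ such that $\hat w$ has compact support in this ball and $\hat w(0)=1$. Then $k=w*e^{ith}$ has Fourier transform $\hat wG$. So $k$ is a Schwartz function with integral $G(0)$. By (2) and Fubini's theorem, $\int k(y+b)\,d\rho(y)=0$ for all $b$. Integrating in $b$ gives $G(0)\rho(\mathbb R^m)=0$. ∎

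**Corollary 6.** *Let $X,Y$ be random vectors in $E$, and let $K_1,K_2\in\mathcal F$ be finite-dimensional. Suppose that*
$$h_{K_1}(X+a)-h_{K_2}(X+b)\overset d=h_{K_1}(Y+a)-h_{K_2}(Y+b)\qquad(a,b\in E).$$
*Then $(\phi_1-\phi_2)(X)\overset d=(\phi_1-\phi_2)(Y)$ for all $\phi_1\in K_1$ and $\phi_2\in K_2$.*

*Proof.* Let $\sigma$ be the difference of the laws of $X$ and $Y$, and let $t\ne0$. Then
$$\int e^{it h_{K_1}(x+a)}e^{-it h_{K_2}(x+b)}\,d\sigma(x)=0\qquad(a,b\in E).$$
For each fixed $b$, apply Lemma 5 to $K_1$, $t$ and the measure $e^{-it h_{K_2}(\cdot+b)}\sigma$. Then apply it to $K_2$, $-t$ and the measure $e^{it\phi_1}\sigma$. We obtain $\int e^{it(\phi_1-\phi_2)}d\sigma=0$. ∎

## 4. Sending the centres to infinity

### Types

For $x\in E$ put $\tau_x(a)=\|x+a\|$. Let $\mathcal T$ be the closure of $\{\tau_x:x\in E\}$ for pointwise convergence. Its elements are called *types*. Every type is nonnegative, convex and 1-Lipschitz, and satisfies $|\tau(a)-\|a\||\le\tau(0)$.

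Restriction to a countable dense set identifies $\mathcal T$ with a closed subset of $\mathbb R^{\mathbb N}$. So $\mathcal T$ is Polish, its Borel $\sigma$-field is generated by the evaluations, and the sets $\{\tau:\tau(0)\le R\}$ are compact. Since $\tau_y(-x)=\|y-x\|$, the map $x\mapsto\tau_x$ is a homeomorphism onto its image. It is onto $\mathcal T$ when $\dim E<\infty$.

For $\tau\in\mathcal T$, $\phi\in B$ and $K\in\mathcal F\cup\{B\}$, define
$$g_\tau(\phi)=\inf_{a\in E}\big(\tau(a)-\phi(a)\big),\qquad H_K^\tau(a)=\max_{\phi\in K}\big(g_\tau(\phi)+\phi(a)\big).$$
The function $g_\tau(\phi)$ is upper semicontinuous in each of $\phi$ and $\tau$, and $|g_\tau|\le\tau(0)$. So the maximum is attained, and
$$|H_K^\tau(a)|\le\tau(0)+\|a\|.\tag{3}$$
We have $H_B^\tau=\tau$, because $\tau$ has a subgradient in $B$ at every point. For $\tau=\tau_x$ we have $g_\tau(\phi)=\phi(x)$ and $H_K^\tau(a)=h_K(x+a)$.

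Next, for every $x\in E$,
$$H_K^\tau(a+Rx)-Rh_K(x)\ \downarrow\ H_{K^x}^\tau(a)\qquad\text{as }R\uparrow\infty.\tag{4}$$
Indeed, the left side equals
$$\max_{\phi\in K}\big[g_\tau(\phi)+\phi(a)-R\,(h_K(x)-\phi(x))\big].$$
For $R\ge0$ this is nonincreasing in $R$ and lies between $H^\tau_{K^x}(a)$ and $H^\tau_K(a)$. For maximizers $\phi_R$, the quantity $R(h_K(x)-\phi_R(x))$ is bounded, so their cluster points lie in $K^x$. Upper semicontinuity of $g_\tau$ now gives (4). By induction, (4) also shows that $H^\tau_K(a)$ is a Borel function of $\tau$.

Finally, each $K\in\mathcal F$ lies in $B^u$ for some unit vector $u$. For this $u$,
$$H_K^\tau(a+su)=H_K^\tau(a)+s\qquad(s\in\mathbb R,\ \tau\in\mathcal T).\tag{5}$$

### Random types

A *random type* is a random element $\tau$ of $\mathcal T$ with $\mathbb E\,\tau(0)^p<\infty$. Put
$$e_\tau(a,b)=\|\tau(a)\wedge\tau(b)\|_{L^p}.$$
If $X$ has law $\mu$, then $e_{\tau_X}(a,b)=e_{2,p}(\mu;-a,-b)$.

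For two random types $\tau,\tau'$, consider the condition
$$e_\tau(a,b)-e_{\tau'}(a,b)\to C\in\mathbb R\quad\text{as }\|a\|\wedge\|b\|\to\infty.\tag{6}$$
Both terms tend to infinity in this limit. Hence:

**(∗)** If $e_\tau^p-e_{\tau'}^p$ is a constant $C'$, then (6) holds, with $C=C'$ when $p=1$ and $C=0$ when $p>1$.

We also need the following elementary fact:
$$Z_R\to Z\text{ in }L^p\quad\Longrightarrow\quad\|R+Z_R\|_{L^p}-R\to\mathbb EZ\qquad(R\to\infty).\tag{7}$$
By the triangle inequality it suffices to treat $Z_R=Z$. By dominated convergence, $s\mapsto\mathbb E|1+sZ|^p$ has derivative $p\,\mathbb EZ$ at $0$, and (7) follows.

**Lemma 7.** *Assume (6). For all $K_1,K_2\in\mathcal F$ and $a,b\in E$,*
$$\mathbb EH^\tau_{K_1}(a)=\mathbb EH^{\tau'}_{K_1}(a)+C,\tag{8}$$
$$H^\tau_{K_1}(a)-H^\tau_{K_2}(b)\overset d=H^{\tau'}_{K_1}(a)-H^{\tau'}_{K_2}(b).\tag{9}$$

*Proof.* We first prove that
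$$\mathbb E\big[H^\tau_{K_1}(a)\wedge H^\tau_{K_2}(b)\big]=\mathbb E\big[H^{\tau'}_{K_1}(a)\wedge H^{\tau'}_{K_2}(b)\big]+C\qquad(a,b\in E).\tag{10}$$
Let $u,v$ be unit vectors. By (3), (4) and dominated convergence,
$$\big(\tau(a+Ru)\wedge\tau(b+Rv)\big)-R\longrightarrow H^\tau_{B^u}(a)\wedge H^\tau_{B^v}(b)\quad\text{in }L^p,$$
and likewise for $\tau'$. So (6) and (7) give (10) for the pair $(B^u,B^v)$.

Suppose that (10) holds for $(K_1,K_2)$, and let $K_1\subset B^u$ with $\|u\|=1$. Replace $a$ by $a+Rx-Rh_{K_1}(x)u$ and let $R\to\infty$. By (3), (4), (5) and dominated convergence, (10) holds for $(K_1^x,K_2)$. The same argument applies to the second face. Hence (10) holds for all pairs in $\mathcal F$.

Taking $K_1=K_2$ and $a=b$ gives (8). By (5), identity (10) remains true when a real number $s$ is added to $H_{K_2}$ on both sides. Subtract the resulting identity from (8), using $\alpha-(\alpha\wedge\beta)=(\alpha-\beta)_+$. This gives
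$$\mathbb E\big(H^\tau_{K_1}(a)-H^\tau_{K_2}(b)-s\big)_+=\mathbb E\big(H^{\tau'}_{K_1}(a)-H^{\tau'}_{K_2}(b)-s\big)_+\qquad(s\in\mathbb R).$$
For integrable $Z$, the right derivative of $s\mapsto\mathbb E(Z-s)_+$ is $-\mathbb P(Z>s)$. This proves (9). ∎

### Proof of Theorem 1(a)

Let $X,Y$ have laws $\mu,\nu$. The limit in the hypothesis is finite by (1), so Lemma 7 applies to $\tau_X$ and $\tau_Y$.

Let $\phi\in S$, and choose a finite-dimensional $K\in\mathcal F$ containing it. Apply (9) and Corollary 6 to the pair $(K,-K)$. This gives $2\phi(X)\overset d=2\phi(Y)$.

By Lemma 4, $\phi(X)\overset d=\phi(Y)$ for every $\phi\in E^*$ of norm one. So $\mu$ and $\nu$ have the same characteristic functional. Since $E$ is separable, $\mu=\nu$. ∎

By (∗), both versions of (S) hold at level two.

## 5. Convergence

In this section $X_n$ has law $\mu_n$ and $Y$ has law $\mu$.

**Lemma 8.** *Let $N\ge1$, and suppose that $e_{N,p}(\mu_n;\cdot)\to e_{N,p}(\mu;\cdot)$ pointwise. Then the laws of $\tau_{X_n}$ are tight. Every subsequential limit in law $\tau$ is a random type, and there is a constant $\Delta\ge0$ such that*
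$$\mathbb E\min_{i\le N}\tau(a_i)^p=\mathbb E\min_{i\le N}\|Y+a_i\|^p-\Delta\qquad(a_1,\dots,a_N\in E).\tag{11}$$
*If every such limit has the law of $\tau_Y$, then $W_p(\mu_n,\mu)\to0$.*

*Proof.* Taking all centres at $0$ gives $\mathbb E\|X_n\|^p\to\mathbb E\|Y\|^p$. Since $\tau_{X_n}(0)=\|X_n\|$, the laws of $\tau_{X_n}$ are tight. For a limit $\tau$, Fatou's lemma gives
$$\Delta:=\mathbb E\|Y\|^p-\mathbb E\tau(0)^p\ge0.$$

The function $\tau\mapsto\min_i\tau(a_i)^p-\tau(0)^p$ is continuous on $\mathcal T$. Its modulus is at most $c(1+\tau(0)^{p-1})$, where $c$ depends only on $p$ and the $a_i$. It is therefore uniformly integrable along $(\tau_{X_n})$. Passing to the limit in its expectation gives (11).

If all limits have the law of $\tau_Y$, then $\tau_{X_n}\to\tau_Y$ in law. Every open subset of $E$ is the preimage under $x\mapsto\tau_x$ of an open subset of $\mathcal T$. By the portmanteau theorem, $\mu_n\to\mu$ weakly. The $p$-th moments converge too, so $W_p(\mu_n,\mu)\to0$. ∎

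### Proof of Theorem 1(b)

One implication follows from (1). For the other, assume pointwise convergence at level two. Pass to a subsequence along which $\tau_{X_n}\to\tau$ in law. By Lemma 8, it suffices to show that $\tau\overset d=\tau_Y$.

By (11) and (∗), condition (6) holds for $\tau$ and $\tau'=\tau_Y$, with $C\le0$. If $\dim E<\infty$, then $\tau=\tau_X$ for a random vector $X$, and part (a) finishes the proof. Assume from now on that $\dim E=\infty$.

**Step 1.** *For all $\phi,\psi\in S$,*
$$g_\tau(-\phi)=-g_\tau(\phi)\ \text{ a.s.},\qquad g_\tau(\phi)-g_\tau(\psi)\overset d=(\phi-\psi)(Y).\tag{12}$$

Choose finite-dimensional members of $\mathcal F$ containing $\phi$ and $\psi$, and let $W\subset E^*$ be the span of their union. Using vectors biorthogonal to a basis of $W$, choose a bounded finite-rank operator $P$ on $E$ with $\chi\circ P=\chi$ for all $\chi\in W$.

The pairs $(\tau_{X_n},PX_n)$ are tight. Along a further subsequence they converge in law to a pair $(\tau,\xi)$ with $\mathbb E\|\xi\|<\infty$. We may work with this copy of $\tau$, since (12) concerns only its law.

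The inequalities
$$\chi(PX_n)+\chi(a)\le\tau_{X_n}(a)\qquad(\chi\in W\cap B,\ a\in E)$$
define a closed condition on the pair. Hence, almost surely,
$$\chi(\xi)\le g_\tau(\chi)\quad\text{for all }\chi\in W\cap B.\tag{13}$$
For $K\in\mathcal F$ with $K\subset W$, (13) and (8) give
$$h_K(\xi+a)\le H^\tau_K(a)\ \text{ a.s.},\qquad \mathbb EH_K^\tau(a)\le\mathbb Eh_K(Y+a).\tag{14}$$

Call such a $K$ *good* if, almost surely, $H^\tau_K(a)=h_K(\xi+a)$ for all $a\in E$. By (14), continuity in $a$ and separability, $K$ is good as soon as
$$\mathbb Eh_K(\xi+a)=\mathbb Eh_K(Y+a)\qquad(a\in E).\tag{15}$$
We prove (15) for every $K\in\mathcal F$ contained in $W$, by induction on $\dim K$.

If $K=\{f\}$, then (14) gives $\mathbb Ef(\xi)\le\mathbb Ef(Y)$. Applied to $-K$, it gives the reverse inequality. So (15) holds.

Let $\dim K\ge1$. Every linear functional on $W$ is evaluation at a point of $E$. So each relative boundary point of $K$ lies in some $K^x$ of smaller dimension, and this $K^x$ is good by induction. Repeating this reduction of dimension also shows that $K$ contains a singleton $\{f\}\in\mathcal F$. For this $f$ we know that $\mathbb Ef(\xi)=\mathbb Ef(Y)$.

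Put $D=\operatorname{span}(K-K)$ and let $\chi\in D\setminus\{0\}$. The line in direction $\chi$ through a point of $\operatorname{ri}K$ meets the relative boundary in two distinct points $\phi_1,\phi_2$. These lie in good faces $K_1,K_2$. For good faces, (9) reads
$$h_{K_1}(\xi+a)-h_{K_2}(\xi+b)\overset d=h_{K_1}(Y+a)-h_{K_2}(Y+b).$$
Since $\phi_1-\phi_2$ is a nonzero multiple of $\chi$, Corollary 6 gives $\chi(\xi)\overset d=\chi(Y)$.

By the Cramér–Wold theorem, $\xi$ and $Y$ have the same law as random linear functionals on $D$. Now
$$h_K(x+a)=f(x+a)+\max_{\chi\in K-f}\chi(x+a),$$
and the last term depends on $x$ only through its action on $D$. This proves (15) and completes the induction.

For a good $K$, taking $a=-\xi$ shows that almost surely $g_\tau(\chi)\le\chi(\xi)$ for all $\chi\in K$. By (13), equality holds. Thus $g_\tau(\pm\phi)=\pm\phi(\xi)$ and $g_\tau(\psi)=\psi(\xi)$ almost surely.

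Finally, apply (9) and Corollary 6 to the two good faces chosen at the start of this step. We get $(\phi-\psi)(\xi)\overset d=(\phi-\psi)(Y)$. This proves (12).

**Step 2.** *Extension to the whole dual ball.*

Let $\phi\in B$. By Lemma 4 there are $\phi_k\in S$ converging weak\* to $\phi$. By (12) and dominated convergence,
$$\mathbb E|g_\tau(\phi_k)-g_\tau(\phi_l)|=\mathbb E|(\phi_k-\phi_l)(Y)|\to0\qquad(k,l\to\infty).$$
So $g_\tau(\phi_k)$ converges in $L^1$ to a random variable $M(\phi)$. The same identity shows that the limit does not depend on the sequence.

Passing to the limit in (12) and in the inequality $g_\tau(\phi_k)+\phi_k(a)\le\tau(a)$, we obtain, for all $\phi,\psi\in B$ and $a\in E$,
$$M(-\phi)=-M(\phi)\ \text{ a.s.},\qquad M(\phi)-M(\psi)\overset d=(\phi-\psi)(Y),\tag{16}$$
$$M(\phi)+\phi(a)\le\tau(a)\ \text{ a.s.}\tag{17}$$
In particular $M(0)=0$ and $M(\phi)\overset d=\phi(Y)$.

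**Step 3.** *The map $M:B\to L^1$ is affine.*

Let $\chi=\lambda\phi+(1-\lambda)\psi$ with $0<\lambda<1$, and put
$$U=\frac{M(\chi)-M(\psi)}{\lambda},\qquad V=\frac{M(\phi)-M(\chi)}{1-\lambda}.$$
By (16), each of $U$, $V$ and $\lambda U+(1-\lambda)V$ has the law of $(\phi-\psi)(Y)$. With $\Theta(t)=\sqrt{1+t^2}$, it follows that
$$\mathbb E\big[\lambda\Theta(U)+(1-\lambda)\Theta(V)-\Theta(\lambda U+(1-\lambda)V)\big]=0.$$
Since $\Theta$ is strictly convex, $U=V$ almost surely. This says that $M(\chi)=\lambda M(\phi)+(1-\lambda)M(\psi)$.

**Step 4.** *Identification of $\tau$.*

Let $(\phi_j)$ be a weak\* dense sequence in $B$. Since $M$ is affine and odd, every finite sum with $\sum|c_j|\le1$ satisfies
$$\sum c_jM(\phi_j)=M\Big(\sum c_j\phi_j\Big)\overset d=\sum c_j\phi_j(Y).$$
By the Cramér–Wold theorem, the sequences $(M(\phi_j))_j$ and $(\phi_j(Y))_j$ have the same law. Hence the process
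$$\rho(a)=\sup_j\big(M(\phi_j)+\phi_j(a)\big),\qquad a\in E,$$
has the same finite-dimensional distributions as $\tau_Y$.

By (17), $0\le\rho(a)\le\tau(a)$ almost surely. By (11),
$$\mathbb E\tau(a)^p\le\mathbb E\|Y+a\|^p=\mathbb E\rho(a)^p.$$
So $\tau(a)=\rho(a)$ almost surely, for each $a$. Therefore $\tau\overset d=\tau_Y$, which proves (b).

The final assertion of Theorem 1 follows from (a), (b) and the inequalities $\mathcal Q_{2,p}\le\mathcal Q_{N,p}\le W_p$. ∎

## 6. The exact level: proof of Theorem 2

By Theorem 1, we only have to decide whether level one suffices.

By Mazur's theorem the norm is Gâteaux differentiable at some unit vector $u$, with derivative $f$. For every $\mu\in\mathcal P_p(E)$, (7) gives $e_{1,p}(\mu;\pm Ru)-R\to\mp\int f\,d\mu$. Hence
$$e_{1,p}(\mu;Ru)+e_{1,p}(\mu;-Ru)-2R\to0\qquad(R\to\infty).\tag{18}$$
A constant difference $e_{1,p}(\mu;\cdot)-e_{1,p}(\nu;\cdot)$ must therefore be zero. So at level one it suffices to treat the version of (S) with $p$-th powers.

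**(a)** On $\ell_p^d$, the function $e_{1,p}(\mu;\cdot)$ depends only on the one-dimensional coordinate marginals of $\mu$. If $v_1,v_2$ are the first two basis vectors, it does not distinguish $\frac12(\delta_0+\delta_{v_1+v_2})$ from $\frac12(\delta_{v_1}+\delta_{v_2})$.

**(b)** Let $E=\mathbb R^d$ and $k=\|\cdot\|^p$. Every type is of the form $\tau_x$, so (S) implies (D) by Lemma 8.

Suppose that $\hat k$ vanishes on a nonempty open set. Since $k$ is even, we may take this set to be symmetric and to avoid $0$. Choose a nonzero, real, even, smooth function $\hat w$ with compact support in it. Then $w$ is a real Schwartz function with $\int w=0$ and $k*w=0$. The normalized positive and negative parts of $w$ are densities of two different measures with the same $e_{1,p}$.

Conversely, suppose that $\sigma=\mu-\nu\ne0$ and that $k*\sigma$ is constant. We use the weighted Wiener lemma (see [RS]): an element of the convolution algebra
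$$\mathcal A=\mathbb C\delta_0\oplus L^1\big(\mathbb R^d,(1+\|x\|)^p dx\big)$$
is invertible if its Fourier transform has no zero on $\mathbb R^d\cup\{\infty\}$.

Let $s$ be the convolution of $\sigma$ with a Gaussian density, and put $F=s*s(-\,\cdot)$. Then $F\in\mathcal A$ and $\hat F=|\hat s|^2\not\equiv0$. Also $k*F=0$, because $k*s$ is constant and $\int s=0$.

Choose a Schwartz function $\beta$ such that $0\le\hat\beta\le1$, $\hat\beta$ has compact support in $\{\hat F>0\}$, and $\hat\beta=1$ on an open ball $O$. Then $F+\delta_0-\beta$ has an inverse $r\in\mathcal A$. Whenever $\hat w\in C_c^\infty(O)$, we have $w=F*r*w$, and so $k*w=0$ by Fubini's theorem. Hence $\hat k$ vanishes on $O$.

**(c)** If $p$ is an even integer, then $t\mapsto\|tu-a\|^p$ is a polynomial of degree $p$. The normalized positive and negative parts of $\sum_{j=0}^{p+1}(-1)^j\binom{p+1}{j}\delta_{ju}$ therefore have the same $e_{1,p}$.

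Now suppose that $q=p/2$ is not an integer. In dimension $d<\infty$, the Fourier transform of $|x|^p$ is a nonzero multiple of $|\eta|^{-d-p}$ away from $0$, so (b) applies.

Let $\dim E=\infty$. Passing to weakly convergent subsequences shows that every type has the form
$$\tau(a)^2=\|x+a\|^2+z,\qquad x\in E,\ z\ge0.$$
Here $x$ and $z$ are Borel functions of $\tau$, since $4\langle x,a\rangle=\tau(a)^2-\tau(-a)^2$. By Lemma 8, both (S) and (D) follow from this claim: *if a random type $\tau$ satisfies $\mathbb E\tau(a)^p=\mathbb E\|Y+a\|^p+C$ for all $a$, then $\tau\overset d=\tau_Y$.*

Fix $a$, and put $A=\tau(a)^2$ and $A'=\|Y+a\|^2$. Let $(v_j)$ be an orthonormal sequence. Replace $a$ by $a+\sqrt t\,v_j$ and let $j\to\infty$. Dominated convergence gives
$$\mathbb E(A+t)^q=\mathbb E(A'+t)^q+C\qquad(t>0).$$
Differentiate $m>q$ times and put $\alpha=m-q$. Since $q$ is not an integer, we get $\mathbb E(A+t)^{-\alpha}=\mathbb E(A'+t)^{-\alpha}$. But
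$$\mathbb E(A+t)^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-st}\,\mathbb Ee^{-sA}\,ds.$$
Two applications of the uniqueness theorem for Laplace transforms give $A\overset d=A'$.

Write $\tau(a)^2=\|X+a\|^2+Z$. For each unit vector $v$, we have $(\tau(Rv)^2-R^2)/(2R)\to\langle X,v\rangle$, and similarly for $Y$. Hence $\langle X,v\rangle\overset d=\langle Y,v\rangle$, and so $X\overset d=Y$. Taking $a=0$ now gives $\|X\|^2+Z\overset d=\|X\|^2$, which forces $Z=0$ almost surely. This proves the claim. ∎

## 7. Completeness: proof of Theorem 3

Write $\Gamma$ for a nonempty set of at most $N$ centres, and put
$$r=\operatorname{dist}(0,\Gamma),\qquad G(\Gamma)=(1+r^p)^{1/p}.$$
To prove incompleteness it suffices, by Theorem 1, to find a sequence with no $W_p$-limit whose error functions converge uniformly to $G$.

**(a)** Fix a unit vector $u$. For $n\ge2$, let $X_n$ equal $n^ku$ with probability $n^{-1-kp}$ for $k=1,\dots,n$, and let $X_n=0$ otherwise. Let $\mu_n$ be its law. Then
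$$\mathbb E\|X_n\|^p=1,\qquad\mathbb E\|X_n\|\le n^{1-p}\to0.$$
So $\mu_n\to\delta_0$ weakly, and $(\mu_n)$ has no $W_p$-limit.

Put $e=e_{N,p}(\mu_n;\Gamma)$. We use the inequality $|e-G|\le|e^p-G^p|/G^{p-1}$ in two cases.

*Case $r>\sqrt n$.* For a constant $c_p$ depending only on $p$,
$$|\operatorname{dist}(x,\Gamma)^p-r^p|\le c_p\big(r^{p-1}\|x\|+\|x\|^p\big).$$
Since $G\ge r$, this gives
$$|e-G|\le c_pn^{1-p}+(c_p+1)n^{(1-p)/2}.$$

*Case $r\le\sqrt n$.* With $t_k=n^{-k}\operatorname{dist}(n^ku,\Gamma)$, we have
$$e^p-G^p=\frac1n\sum_{k=1}^n\big(t_k^p-1-(rn^{-k})^p\big).$$
For every $k$, $rn^{-k}\le n^{-1/2}$ and $0\le t_k\le1+n^{-1/2}$. Moreover $t_k\ge1-2/n$ unless some centre has norm in $(2n^{k-1},2n^k]$. These intervals are disjoint, so at most $N$ indices are exceptional. Since $G\ge1$,
$$|e-G|\le c_p'\big(n^{-1/2}+N/n\big).$$

Thus $e_{N,p}(\mu_n;\cdot)\to G$ uniformly, which proves (a).

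**(b)** Let $\dim E<\infty$ and let $(\mu_n)$ be Cauchy for $\mathcal Q_{N,1}$. Then $e_{N,1}(\mu_n;\cdot)$ converges uniformly to a function $F$. The first moments are bounded, so a subsequence converges weakly to some $\mu\in\mathcal P_1(E)$.

For each $\Gamma$, the function $x\mapsto\operatorname{dist}(x,\Gamma)-\|x\|$ is bounded and continuous. Hence $F=e_{N,1}(\mu;\cdot)+C$ for a constant $C$. Property (18) is preserved by uniform limits, so $C=0$. Therefore $\mathcal Q_{N,1}(\mu_n,\mu)\to0$.

Finally, let $(v_k)$ be an infinite orthonormal sequence in a Hilbert space, and put $\mu_n=\frac1n\sum_{k\le n}\delta_{v_k}$. This sequence is not tight, so it has no $W_1$-limit. For every $a$,
$$\frac1n\sum_{k\le n}\Big|\|v_k-a\|-\sqrt{1+\|a\|^2}\Big|\le\frac1n\sum_{k\le n}\frac{2|\langle v_k,a\rangle|}{\sqrt{1+\|a\|^2}}\le\frac2{\sqrt n}.$$
Summing over $a\in\Gamma$ gives
$$\big|e_{N,1}(\mu_n;\Gamma)-\sqrt{1+r^2}\big|\le 2N/\sqrt n.$$
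Here the uniform limit is $\sqrt{1+r^2}$ in place of $G$, and the conclusion is the same: $(\mu_n)$ is Cauchy for $\mathcal Q_{N,1}$, and by Theorem 1 it has no limit. ∎
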